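# HIGHER-ORDER ACCURACY OF FIXED-$b$ AUTOCORRELATION-ROBUST TESTS FOR NON-GAUSSIAN TIME SERIES

Claude

*Autonomous unpublished manuscript*

Autocorrelation-robust $t$-tests whose bandwidth is a fixed fraction of the sample size $n$ have level error of order $n^{-1}$ when the parameter is the mean of a Gaussian series. The known proofs rest on exact Gaussian distribution theory, although the tests are routinely applied to regressions and to non-Gaussian data. We prove that the two-sided test has level error $O(n^{-1})$ for smooth estimating equations and a large class of weakly dependent series. The series may be nonlinear, skewed or discrete, and no Cramér condition is imposed. For a mean, it follows that the i.i.d. bootstrap test also has level error $O(n^{-1})$, even when the data are serially dependent.

**1. Introduction.** Let $Y_1,\dots,Y_n$ be observations from a stationary time series, and let $\theta=(\psi,\lambda)$ be a parameter whose first component $\psi$ is scalar. The true value $\theta_0$ satisfies $E\,g(Y_t;\theta_0)=0$, where $g$ has the same dimension as $\theta$. It is estimated by a solution $\hat\theta$ of $\sum_t g(Y_t;\theta)=0$. Sample means, least squares, just-identified instrumental variables and quasi-likelihood estimators have this form. Put

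$$\hat J=-\frac1n\sum_{t=1}^n\frac{\partial g(Y_t;\hat\theta)}{\partial\theta^T},\qquad \hat v_t=[\hat J^{-1}g(Y_t;\hat\theta)]_1,$$

where $[\cdot]_1$ denotes the first coordinate. Tests that allow for serial dependence of unknown form use

$$T=\frac{\sqrt n(\hat\psi-\psi_0)}{\hat\sigma},\qquad \hat\sigma^2=\frac1n\sum_{t,u=1}^n k(t/n,u/n)\,\hat v_t\hat v_u .$$

Usually $k(r,r')=k_0((r-r')/b)$ for a lag window $k_0$, so that the bandwidth is $bn$.

In the conventional theory $b\to0$ and $T$ is referred to the normal distribution. The level error then contains terms of orders $b$ and $(bn)^{-q_0}$, where $q_0\le2$ for positive semidefinite windows; see [19, 20]. The larger of these is at least of order $n^{-2/3}$.

The fixed-$b$ theory of [13, 14], which includes the self-normalization of [17], keeps $k$ fixed. Let

$$k_*(r,r')=k(r,r')-\int_0^1k(r,y)\,dy-\int_0^1k(y,r')\,dy+\int_0^1\!\!\int_0^1k,$$

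and let $\nu_1,\nu_2,\dots$ be the eigenvalues of this kernel. The limiting distribution function of $|T|$ is

$$F(x)=P\Big\{N_0^2\le x^2\sum_{j\ge1}\nu_jN_j^2\Big\},$$

where the $N_j$ are independent standard normal variables.

The main theoretical argument for using $F$ is its smaller error. Jansson [11] obtained the bound $O(n^{-1}\log n)$, Sun, Phillips and Jin [19] obtained $O(n^{-1})$, and Zhang and Shao [22] computed the leading error term. These results require the following condition.

ASSUMPTION 1.1. The series is Gaussian and the parameter is its mean.

Under Assumption 1.1 the residuals are ancillary for the mean and independent of its generalized least squares estimator, so one can condition on them. This structure is lost for skewed or discrete data. It is also generally lost in regression with random regressors, where $g$ is a product of two series.

Without Assumption 1.1, Gonçalves and Vogelsang [4] obtained bounds for the mean that approach, but do not reach, order $n^{-1/2}$ as the number of moments grows. To our knowledge, whether the order $n^{-1}$ holds for non-Gaussian time series has remained open; see the discussions in [4, 22]. Several related results concern other settings. Expansions for functionals of independent sums are given in [5, 6]. Batching with a fixed number of batches is treated in [9] under Cramér-type conditions. Berry–Esseen bounds under Bartlett studentization are the subject of [2].

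He and Severini [8] met a similar obstacle for the modified signed likelihood ratio statistic, whose accuracy had been proved by conditioning on an ancillary. They avoided the ancillary in three steps: write the statistic as a polynomial in sums of likelihood derivatives, carry an Edgeworth expansion through that polynomial as in [18], and show that the terms of order $n^{-1/2}$ cancel.

We follow that plan for $T$. Two things are different: the underlying sum is infinite-dimensional and dependent, and we do not assume Cramér's condition. The smoothing that Cramér's condition would supply comes instead from the variation of the kernel over time. The result is that Assumption 1.1 can be dropped with no loss in the order of the error.

**2. Notation and regularity conditions.** Suppose that $Y_t=\mathcal G(\varepsilon_t,\varepsilon_{t-1},\dots)$, where the $\varepsilon_t$ are i.i.d. elements of an arbitrary measurable space. Write $\|\cdot\|_p$ for the $L^p$ norm. For a function of $Y_t$, let $\delta_p(j)$ be the $L^p$ norm of the change caused by replacing $\varepsilon_{t-j}$ with an independent copy. This is the physical dependence measure of Wu [21].

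Let $\xi_t\in\mathbb R^q$ consist of the partial derivatives of $g(Y_t;\theta)$ at $\theta_0$ of orders $0,1,2,3$, each centered at its mean.

ASSUMPTION 2.1. The following conditions hold.

1. On a ball centered at $\theta_0$, $g(y;\theta)$ is four times continuously differentiable in $\theta$. Its derivatives of orders $0$ to $4$ are bounded there by $M(y)$, and $M(Y_t)$ has moments of all orders.
2. $Eg(Y_t;\theta_0)=0$, and $J=-E\,\partial g(Y_t;\theta_0)/\partial\theta^T$ is nonsingular.
3. For the vector $(\xi_t,M(Y_t))$, we have $\delta_p(j)=O(j^{-a})$ for all $p$ and $a$.
4. The long-run variance $\sigma^2$ of $[J^{-1}g(Y_t;\theta_0)]_1$ is positive.
5. For each $\epsilon>0$, with probability $1-O(n^{-1})$, $\hat\theta$ solves the estimating equation and $\|\hat\theta-\theta_0\|<\epsilon$.

ASSUMPTION 2.2. The kernel $k$ is symmetric, positive semidefinite and Lipschitz on $[0,1]^2$, and infinitely many $\nu_j$ are nonzero.

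Fix $x_0>0$. All bounds below are uniform in $x\ge x_0$, and $C,c$ denote positive constants that do not depend on $n$, $x$ or the frequency $s$. Put $m=\lceil n^\eta\rceil$. In expressions $m^C$ the exponent is an absolute constant. We fix $\eta>0$ so small that the finitely many such powers below are $O(n^{1/100})$.

Choose a Hilbert space $\mathcal H$ and a continuous map $e:[0,1]\to\mathcal H$ with $\langle e(r),e(r')\rangle=k(r,r')$. Define

$$e_n(r)=e(r)-\frac1n\sum_{t=1}^ne(t/n),\qquad e_*(r)=e(r)-\int_0^1e,\qquad \tilde e_n=e_n(r)-e_*(r),$$

and

$$k_n(r,r')=\langle e_n(r),e_n(r')\rangle,\qquad K_n=x^{-2}-k_n .$$

The kernels $k_n$ are uniformly Lipschitz. The Riemann sum bound for Lipschitz functions gives $\sup_r|\langle e(r),\tilde e_n\rangle|=O(n^{-1})$. Averaging over $r$ then gives

$$\sup_r|\langle e_*(r),\tilde e_n\rangle|+\|\tilde e_n\|^2+\sup|k_n-k_*|=O(n^{-1}).\tag{2.1}$$

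By Assumption 2.2, for every $R$ there are points $r_0,\dots,r_R$ such that

$$k_*(r_0,\cdot),\dots,k_*(r_R,\cdot)\ \text{ are linearly independent in }L^2[0,1].\tag{2.2}$$

Next we truncate the dependence. Let

$$X_t=E(\xi_t\mid\varepsilon_t,\dots,\varepsilon_{t-m+1}),$$

and let $\zeta_t$ be the same conditional expectation of $\sigma^{-1}[J^{-1}g(Y_t;\theta_0)]_1$. Thus $\zeta_t$ is a linear function of $X_t$. By Jensen's inequality, truncation does not increase $\delta_p(j)$. By telescoping,

$$\|\xi_t-X_t\|_p\le\sum_{j\ge m}\delta_p(j)=O(n^{-a})\quad\text{for all }p,a.\tag{2.3}$$

Consider a joint cumulant of at most four coordinates of the $X_t$, and let $\ell\ge1$ be the largest gap between the ordered times. Replace each variable after that gap by its conditional expectation given its last $\ell$ innovations. This makes the cumulant zero and changes it by $O(\ell^{-a})$. Hence the cumulants of orders two to four are absolutely summable, uniformly in $m$. In particular, with $\gamma(j)=E\zeta_0\zeta_j$,

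$$\sum_j(1+|j|)|\gamma(j)|\le C,\qquad \sum_j\gamma(j)=1+O(n^{-1}).\tag{2.4}$$

Let $f(r)=(1,e_n(r))\in\mathbb R\oplus\mathcal H$ and $\mathcal E=\mathbb R^q\otimes(\mathbb R\oplus\mathcal H)$. The basic sum is

$$S=n^{-1/2}\sum_{t=1}^nX_t\otimes f(t/n)\in\mathcal E .$$

We use the Marcinkiewicz–Zygmund inequality in the following form: independent centered vectors $Z_l$ in a Hilbert space satisfy $\|\sum Z_l\|_p\le C_p(\sum\|Z_l\|_p^2)^{1/2}$ for $p\ge2$. Splitting $S$ by residue classes modulo $m$ gives $\|S\|_p\le C_pm^{1/2}$.

Finally, $|T|\le x$ if and only if $V\le0$, where

$$V=\sigma^{-2}\{x^{-2}n(\hat\psi-\psi_0)^2-\hat\sigma^2\}$$

and $0/0$ is read as $0$. Section 5 shows that

$$P\{|V-V_n(S)|>n^{-1}\}=O(n^{-1}),\qquad V_n=V^{(0)}+n^{-1/2}V^{(1)}+n^{-1}V^{(2)}.\tag{2.5}$$

Here $V^{(j)}$ is a homogeneous polynomial of degree $j+2$ on $\mathcal E$ whose multilinear form has bounded norm, and

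$$V^{(0)}(S)=\frac1n\sum_{t,u}K_n(t/n,u/n)\,\zeta_t\zeta_u .\tag{2.6}$$

**3. Main result.**

THEOREM 3.1. *Under Assumptions 2.1 and 2.2, for every $x_0>0$,*

$$\sup_{x\ge x_0}\big|P(|T|\le x)-F(x)\big|=O(n^{-1}).$$

*In particular, at every nominal level $\alpha\in(0,1)$, the two-sided fixed-$b$ test has rejection probability $\alpha+O(n^{-1})$.*

The Gaussian expansions in [22] contain a term of order $n^{-1}$, so the order cannot be improved in general. Section 4 shows that $x_0$ cannot be taken to be zero. The theorem concerns two-sided tests of one restriction. It does not address one-sided tests, joint tests or kernels of small rank.

Because no continuity of the data is required, the theorem also applies to samples from an empirical distribution. For a mean, let $T^*$ be computed with the same kernel from $n$ independent draws from $Y_1,\dots,Y_n$, with $\psi_0$ replaced by the sample mean. Let $p^*=P^*(|T^*|\ge|T|)$, where $P^*$ is the resampling distribution.

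COROLLARY 3.1. *Let $g(y;\theta)=y-\theta$, and suppose that Assumptions 2.1 and 2.2 hold. Then $P(p^*\le\alpha)=\alpha+O(n^{-1})$ for every $\alpha\in(0,1)$.*

The good performance of this bootstrap under serial dependence was observed and studied in [4], with the slower bounds described in Section 1.

We need three lemmas. The first is an Edgeworth expansion for smooth functions of $S$, proved by the cumulant form of Stein's method; compare [1, 16].

Let $G$ be the centered Gaussian vector with the covariance of $S$. Summability of the covariances gives $\|G\|_p\le C_p$. Let $\partial_{t,a}$ denote differentiation in the direction of the $a$th unit vector of $\mathbb R^q$ tensored with $f(t/n)$, and put

$$\mathcal L_j=\frac{n^{-j/2}}{j!}\sum_{t_1,\dots,t_j}\ \sum_{a_1,\dots,a_j}\operatorname{cum}(X_{t_1,a_1},\dots,X_{t_j,a_j})\,\partial_{t_1,a_1}\cdots\partial_{t_j,a_j}.$$

Summability of the cumulants gives

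$$|\mathcal L_jh(z)|\le Cn^{1-j/2}\|\nabla^jh(z)\|,\qquad j=2,3,4.\tag{3.1}$$

LEMMA 3.1. *Let $h:\mathcal E\to\mathbb C$ be smooth, with $\|\nabla^jh(z)\|\le B(1+\|z\|)^{33}$ for $0\le j\le11$. Then*

$$Eh(S)=E\big(1+\mathcal L_3+\mathcal L_4+\tfrac12\mathcal L_3^2\big)h(G)+O(Bm^Cn^{-3/2}).$$

PROOF. Take $G$ independent of $S$, and put $S_\tau=\sqrt\tau S+\sqrt{1-\tau}\,G$. Fix $t$ and $a$, condition on $G$, and write

$$H(z)=(\partial_{t,a}h)(\sqrt\tau z+\sqrt{1-\tau}\,G).$$

Let $U$ be the part of $S$ with time indices within $4m$ of $t$, so that $\|U\|_p\le C_pmn^{-1/2}$. Expand $H(S)$ about $S-U$ to third order. After multiplication by $X_{t,a}$, the remainder has expectation $O(Bm^Cn^{-2})$.

Each Taylor term is a sum of products of a function of $S-U$ and at most three summands of $U$. Apply to these products the identity

$$E\Big[X_{t,a}\prod_{i\in I}Z_i\Big]=\sum_{I'\subset I}\operatorname{cum}\{X_{t,a},(Z_i)_{i\in I'}\}\,E\prod_{i\notin I'}Z_i .$$

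A cumulant containing the function of $S-U$ vanishes. Indeed, three summands cannot link $t$ to a time more than $4m$ away by steps shorter than $m$, so the variables split into two independent groups. For the same reason, $U$ may be replaced by $S$ in the remaining cumulants.

The coefficient of the cumulant with $j$ copies of $S$ is $1/j!$ times the expected Taylor polynomial of $\nabla^jH(S)$ of order $3-j$. That cumulant is $O(n^{-j/2})$, so replacing the polynomial by $\nabla^jH(S)$ costs $O(Bm^Cn^{-2})$. Multiplying by $n^{-1/2}$ and summing over $t$ and $a$ gives

$$E\nabla h(S_\tau)[S]=\sum_{j=2}^4j\,\tau^{(j-1)/2}E\mathcal L_jh(S_\tau)+O(Bm^Cn^{-3/2}).$$

Gaussian integration by parts gives $E\nabla h(S_\tau)[G]=2\sqrt{1-\tau}\,E\mathcal L_2h(S_\tau)$. The second-order terms therefore cancel in the derivative of $Eh(S_\tau)$, and

$$Eh(S_\tau)-Eh(G)=\int_0^\tau E\big(\tfrac32y^{1/2}\mathcal L_3+2y\mathcal L_4\big)h(S_y)\,dy+O(Bm^Cn^{-3/2}).\tag{3.2}$$

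This identity uses five derivatives of $h$. Apply it in turn to $\mathcal L_4h$, $\mathcal L_3^2h$ and $\mathcal L_3h$, and use (3.1). Up to errors $O(Bm^Cn^{-3/2})$, we obtain

$$E\mathcal L_4h(S_y)=E\mathcal L_4h(G),\qquad E\mathcal L_3h(S_y)=E\mathcal L_3h(G)+y^{3/2}E\mathcal L_3^2h(G).$$

Substitution in (3.2) with $\tau=1$ proves the lemma. $\square$

For $(z_0,z_1)\in\mathbb R\oplus\mathcal H$, write $Q(z_0,z_1)=x^{-2}z_0^2-\|z_1\|^2$.

LEMMA 3.2. *Let $\Gamma$ be a centered Gaussian vector in $\mathbb R\oplus\mathcal H$. Suppose that the covariance operator of its second component has at least $R+1$ eigenvalues greater than $c$. If $\Pi$ is a polynomial of degree at most six in variables jointly Gaussian with $\Gamma$, then*

$$|E\,\Pi e^{isQ(\Gamma)}|\le C\|\Pi\|_2(1+|s|)^{-R/2},$$

*where $C$ depends only on $R$ and $c$.*

PROOF. Diagonalize $Q(\Gamma)=\sum_j\omega_jN_j^2$, with independent standard normal $N_j$. Since $x^{-2}z_0^2$ has rank one, interlacing shows that at least $R$ of the $\omega_j$ are less than $-c$.

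Expand $\Pi$ in normalized Hermite polynomials of the corresponding $R$ variables. There are boundedly many coefficients. They are independent of those variables and have $L^2$ norm at most $\|\Pi\|_2$. Each of the $R$ one-dimensional integrals is $O((1+|s|)^{-1/2})$, because $EN_j^le^{is\omega N_j^2}$ is a constant multiple of $(1-2is\omega)^{-(l+1)/2}$. $\square$

The third lemma takes the place of Cramér's condition. Its first step is Götze's symmetrization [5]. Conditioning on most of the innovations to obtain independent blocks is a device used in [12]. The additional point here is that the resulting frequencies drift slowly with time. They cannot all stay near points where a characteristic function has modulus close to one.

LEMMA 3.3. *Uniformly for $n^{1/30}\le|s|\le n$, we have $|Ee^{isV_n(S)}|=O(n^{-2})$.*

PROOF. We may take $s>0$ and $n$ large. Define

$$N=\big\lfloor\min\{n/(8m),\,n^{5/4}/s\}\big\rfloor,\qquad\beta=sN/n,\qquad A=2\beta N^{-1/2}.$$

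Then

$$N\ge n^{1/4}/2,\qquad n^{1/30}/(16m)\le\beta\le n^{1/4},\qquad A\le Cn^{1/8}.\tag{3.3}$$

Mark the sites $i_l=\lfloor ln/(2N+2)\rfloor$, $1\le l\le2N$. They are at least $2m$ apart. The innovation $\varepsilon_{i_l}$ affects only the $X_t$ with $t$ in the window $I_l=\{i_l,\dots,i_l+m-1\}$. These variables depend only on innovations in the cell $(i_l-m,i_l+m)$, and the cells are disjoint. We call a site, window or cell odd or even according to the parity of $l$.

*Step 1: The effect of one innovation.* For $t\in I_l$, let $d_t$ be the change in $\zeta_t$ when $\varepsilon_{i_l}$ is replaced by an independent copy. The vectors $(d_t)_{t\in I_l}$ are centered and identically distributed. Put $\bar d=\sum_{t\in I_l}d_t$. Then

$$\sum_{t\in I_l}\|d_t\|_p\le C_p,\qquad E\bar d^{\,2}\ge1.\tag{3.4}$$

The first bound follows from part 3 of Assumption 2.1. For the second, let $\mathcal P_i$ be the difference of the conditional expectations given the innovations up to times $i$ and $i-1$. Conditioning on the innovations up to $i_l$ and on the copy gives

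$$E\bar d^{\,2}\ge2E\Big(\sum_t\mathcal P_{i_l}\zeta_t\Big)^2=2\sum_j\gamma(j).$$

The equality follows by summing $\gamma(j)=\sum_iE(\mathcal P_i\zeta_0\,\mathcal P_i\zeta_j)$ over $j$. Now use (2.4).

*Step 2: Symmetrization.* Form $S'$ by replacing the innovations at all odd sites with independent copies. Conditioning on the other innovations and applying the Cauchy–Schwarz inequality gives

$$|Ee^{isV_n(S)}|^2\le Ee^{is\{V_n(S)-V_n(S')\}}.\tag{3.5}$$

Let $\tilde U=S-S'$, let $U$ be the part of $S$ belonging to the even windows, and let $S^\circ=S-U$. Each of $U$ and $\tilde U$ is a sum of $N$ independent centered vectors, and has $L^p$ norm at most $C_pm(N/n)^{1/2}$. The phase in (3.5) equals

$$\Phi_0+s\int_0^1\!\!\int_0^1\nabla^2V_n(S^\circ-y\tilde U+y'U)[\tilde U,U]\,dy\,dy',$$

where $\Phi_0=s\{V_n(S^\circ)-V_n(S^\circ-\tilde U)\}$ does not involve the even-site innovations. By (2.5) and (2.6), the phase is therefore

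$$\Phi_0+A\sum_{l\text{ even}}\sum_{t\in I_l}w(t/n)\zeta_t+\Lambda,\tag{3.6}$$

where

$$w(r)=N^{-1/2}\sum_{l\text{ odd}}\sum_{u\in I_l}K_n(r,u/n)\,d_u,\qquad\|\Lambda\|_p\le C_pm^C\beta n^{-1/2}=O(n^{-1/5}).$$

The function $w$ depends only on the odd cells and the copies. The remainder $\Lambda$ is a polynomial of degree at most four in the original and resampled $X_t$, and its coefficients are bounded by a power of $n$.

*Step 3: The function $w$ varies, but slowly.* Let $\mathcal A$ be the event that

$$|w(t/n)-w(u/n)|\le m|t-u|/n\ \text{ for all }t,u,\qquad \max_{t,u}|w(t/n)-w(u/n)|\ge1/m .$$

We claim that $P(\mathcal A^c)=O(n^{-4})$. By (3.4), $\|w(r)-w(r')\|_p\le C_p|r-r'|$. Markov's inequality and a union bound over adjacent times handle the first condition.

For the second, take $R\ge4/\eta$ and points as in (2.2), rounded to the grid $\{t/n\}$. The vector

$$\Xi=(w(r_a)-w(r_0))_{1\le a\le R}$$

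is a normalized sum of $N$ independent centered vectors with bounded third moments. By (2.1), (3.4) and the Lipschitz property, its covariance differs by $o(1)$ from $E\bar d^{\,2}$ times the Gram matrix of the functions $k_*(r_a,\cdot)-k_*(r_0,\cdot)$. It is therefore uniformly positive definite.

A third-order expansion of the characteristic function of each summand now gives $|Ee^{i\langle v,\Xi\rangle}|\le e^{-c\|v\|^2}$ for $\|v\|\le c\sqrt N$. Esseen's concentration inequality [3] states that

$$P(\|\Xi\|_\infty\le1/m)\le C_Rm^{-R}\int_{\|v\|\le m}|Ee^{i\langle v,\Xi\rangle}|\,dv .$$

Since $m=o(\sqrt N)$, the right-hand side is $O(m^{-R})=O(n^{-4})$. This proves the claim.

*Step 4: Averaging over the even sites.* Condition on the odd cells and the copies, and suppose that $\mathcal A$ occurs. For even $l$, let $\chi_l$ be the average of $\exp\{iA\sum_{t\in I_l}w(t/n)\zeta_t\}$ over $\varepsilon_{i_l}$ alone. The $\chi_l$ are conditionally independent, and

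$$E|\chi_l|^2=1-\Psi(v^l),\qquad v^l_j=Aw((i_l+j)/n),\quad 0\le j<m,$$

where

$$\Psi(v)=E\Big\{1-\cos\sum_{j=0}^{m-1}v_jd_{i_2+j}\Big\}\in[0,1].$$

The triangle inequality for $|e^{ia}-e^{ia'}|$ gives

$$\Psi(v-v')\le2\Psi(v)+2\Psi(v').\tag{3.7}$$

The numbers $v^l_0$, for successive even $l$, move by steps of size at most $\Delta=2Am/N$. Every time index is within $2n/N$ of an even site. Hence the range of these numbers has length at least $A/m-2\Delta\ge A/(2m)$.

Let $\rho=\min\{A/(2m),c_0\}$, with $c_0$ a small constant. By (3.3), $\rho/\Delta\to\infty$. Choose an interval of length $\rho$ within the range. Its lowest and highest quarters each contain at least $c\rho/\Delta$ of the numbers $v_0^l$. We obtain that many disjoint pairs $(l,l')$ with

$$\rho/2\le|v_0^l-v_0^{l'}|\le\rho .$$

For such a pair, every coordinate of $v^l-v^{l'}$ differs from $v_0^l-v_0^{l'}$ by at most $2Am^2/n=o(\rho)$. Use (3.4) and $1-\cos y\ge y^2/2-y^4/24$. If $c_0$ is small enough, we obtain $\Psi(v^l-v^{l'})\ge c\rho^2$. Summing (3.7) over the pairs and using (3.3) gives

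$$\sum_{l\text{ even}}\Psi(v^l)\ge\frac{c\rho^3}{\Delta}\ge c\min\Big\{\frac{\beta^2}{m^4},\frac{n^{1/8}}m\Big\}\ge n^{1/30}.$$

Consequently, even if a bounded number of factors is omitted,

$$E\Big[1_{\mathcal A}\prod_{l\text{ even}}|\chi_l|^2\Big]\le C\exp(-n^{1/30}).\tag{3.8}$$

*Step 5: The remainder.* In (3.5) and (3.6), restrict the expectation to $\mathcal A$ and replace $e^{i\Lambda}$ by its Taylor polynomial of degree $19$. The total error is $O(n^{-4})$.

The Taylor polynomial is a sum of polynomially many monomials. Their coefficients are bounded by a power of $n$, and each involves a bounded number of windows. For a given monomial, integrate out the innovations at the even sites of all other windows. This produces the corresponding product of the $\chi_l$.

By the Cauchy–Schwarz inequality and (3.8), the total contribution is at most $n^C\exp(-n^{1/30}/2)$. Thus the right-hand side of (3.5) is $O(n^{-4})$. $\square$

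PROOF OF THEOREM 3.1. The argument compares characteristic functions. At low frequencies, Lemma 3.1 is carried through the polynomial $V_n$, and the term of order $n^{-1/2}$ vanishes by parity. The Gaussian term that remains is then compared with its Brownian limit. At high frequencies we use Lemma 3.3.

Let $W$ be a standard Brownian motion, and put

$$V_\infty=Q\Big(W(1),\int_0^1e_*\,dW\Big).$$

The two arguments of $Q$ are independent, and the covariance operator of the second has eigenvalues $\nu_j$. Hence $P(V_\infty\le0)=F(x)$. Let $\varphi_n$ and $\varphi_\infty$ be the characteristic functions of $V_n(S)$ and $V_\infty$.

By (2.6), $V^{(0)}(G)=Q(\Gamma)$, where

$$\Gamma=n^{-1/2}\sum_t\zeta^G_tf(t/n)$$

and $\zeta^G$ is a Gaussian sequence with autocovariance $\gamma$. Take $W$ independent of $G$, and put

$$\Gamma'=\int_0^1f\,dW,\qquad\Gamma_\tau=\sqrt\tau\,\Gamma+\sqrt{1-\tau}\,\Gamma' .$$

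We first check that Lemma 3.2 applies to $\Gamma_\tau$ with $R=120$. Take points as in (2.2), and consider the inner products of the second component of $\Gamma_\tau$ with the bounded vectors $e_n(r_a)$. By (2.1) and (2.4), their covariance matrix converges, uniformly in $\tau$, to the nonsingular Gram matrix of the $k_*(r_a,\cdot)$. The required eigenvalue bound follows from the min–max principle.

*The Edgeworth terms.* Let $|s|\le n^{1/30}$, $h=e^{isV_n}$ and $h_0=e^{isV^{(0)}}$. Lemma 3.1 applies with $B=C(1+|s|)^{11}$. Expand $h/h_0$ in powers of $n^{-1/2}$ and use (3.1). This gives

$$\varphi_n(s)=Eh_0(G)+E\big[isn^{-1/2}V^{(1)}h_0+\mathcal L_3h_0\big](G)+n^{-1}E[\Pi_sh_0](G)+O(n^{-11/10}),\tag{3.9}$$

where $\Pi_s$ is defined by

$$n^{-1}\Pi_sh_0=n^{-1}\big\{isV^{(2)}-\tfrac12s^2(V^{(1)})^2\big\}h_0+isn^{-1/2}\mathcal L_3(V^{(1)}h_0)+\big(\mathcal L_4+\tfrac12\mathcal L_3^2\big)h_0 .$$

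The function $h_0$ is even, while $V^{(1)}h_0$ and $\mathcal L_3h_0$ are odd. The second term of (3.9) is therefore zero.

The polynomial $\Pi_s$ has degree at most six. By (3.1), $\|\Pi_s(G)\|_2\le C|s|(1+|s|)^5$, with no power of $m$. Lemma 3.2 gives

$$|\varphi_n(s)-Ee^{isQ(\Gamma)}|\le Cn^{-1}|s|(1+|s|)^{-2}+Cn^{-11/10}.\tag{3.10}$$

*The Gaussian term.* Gaussian integration by parts gives

$$\frac d{d\tau}Ee^{isQ(\Gamma_\tau)}=\frac1{2n}\sum_{t,u}\gamma(t-u)H_\tau(t/n,u/n)-\frac12\int_0^1H_\tau(r,r)\,dr,\tag{3.11}$$

where

$$H_\tau(r,r')=E\big[\{2isK_n(r,r')-4s^2y(r)y(r')\}e^{isQ(\Gamma_\tau)}\big],$$

$$y(r)=\sqrt{\tau/n}\sum_tK_n(r,t/n)\zeta^G_t+\sqrt{1-\tau}\int_0^1K_n(r,\cdot)\,dW .$$

The process $y$ is Gaussian, with $\|y(r)\|_4\le C$ and $\|y(r)-y(r')\|_4\le C|r-r'|$. Apply Lemma 3.2 to $H_\tau$ and to its increments. Both the supremum and the Lipschitz constant of $H_\tau$ are then at most $C|s|(1+|s|)^{-2}$.

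In the double sum in (3.11), replace $H_\tau(t/n,u/n)$ by $H_\tau(t/n,t/n)$ and extend the sum over $u$ to all integers. By (2.4) and the Riemann sum bound, (3.11) is $O(n^{-1}|s|(1+|s|)^{-2})$. Hence

$$|Ee^{isQ(\Gamma)}-Ee^{isQ(\Gamma')}|\le Cn^{-1}|s|(1+|s|)^{-2}.\tag{3.12}$$

To pass from $Q(\Gamma')$ to $V_\infty$, consider the path

$$Q\Big(W(1),\int_0^1e_*\,dW+\tau W(1)\tilde e_n\Big),\qquad0\le\tau\le1 .$$

By (2.1), its derivative in $\tau$ is a quadratic polynomial with $L^2$ norm $O(n^{-1})$. The covariance of the second argument dominates that of $\int e_*\,dW$, so Lemma 3.2 applies along the path. Therefore

$$|Ee^{isQ(\Gamma')}-\varphi_\infty(s)|\le Cn^{-1}|s|(1+|s|)^{-2}.\tag{3.13}$$

*Inversion.* Lemma 3.2 gives $|\varphi_\infty(s)|\le C(1+|s|)^{-60}$, so $V_\infty$ has a uniformly bounded density. Esseen's smoothing inequality [15, Chapter V] then gives

$$\sup_v|P\{V_n(S)\le v\}-P(V_\infty\le v)|\le C\int_0^n\frac{|\varphi_n(s)-\varphi_\infty(s)|}s\,ds+\frac Cn .$$

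We split the integral into three ranges.

- For $s\le n^{-2}$, the integrand is at most $E|V_n(S)|+E|V_\infty|\le Cm^2$.
- For $n^{-2}\le s\le n^{1/30}$, (3.10), (3.12) and (3.13) give a contribution $O(n^{-1})$.
- For $n^{1/30}\le s\le n$, both characteristic functions are $O(n^{-2})$, by Lemma 3.3 and the bound on $\varphi_\infty$.

The supremum is thus $O(n^{-1})$. Evaluate it at $v=\pm n^{-1}$, and use (2.5) and the density bound. This yields $P(V\le0)=F(x)+O(n^{-1})$, uniformly in $x\ge x_0$. $\square$

PROOF OF COROLLARY 3.1. For the mean of i.i.d. observations, $V=V^{(0)}(S)$ exactly. The proof above then depends on their distribution only through a bound on one standardized absolute moment, of a fixed order $p_0$.

By Hölder's inequality, powers of $|Y_t-\theta_0|$ satisfy the dependence condition in Assumption 2.1, so they have summable autocovariances. Chebyshev's inequality shows that the standardized empirical moment of order $p_0$ is bounded by a constant with probability $1-O(n^{-1})$. On this event, since $F$ is continuous,

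$$\sup_{x\ge x_0}|P^*(|T^*|\ge x)-1+F(x)|\le C/n .$$

Choose $x_0$ with $F(x_0)<1-\alpha$. For large $n$, choose $x_\pm\ge x_0$ with $1-F(x_\pm)=\alpha\mp2C/n$. On the same event, $|T|\ge x_+$ implies $p^*<\alpha$, and $|T|\le x_-$ implies $p^*>\alpha$. Applying Theorem 3.1 at $x_+$ and $x_-$ completes the proof. $\square$

**4. An example.** Consider least squares regression of $y_t$ on $z_t$. Here $Y_t=(y_t,z_t)$ and

$$g(Y_t;\theta)=z_t(y_t-z_t^T\theta).$$

Suppose that $Y_t$ has all moments and that its dependence coefficients decay faster than every power. Suppose also that $Ez_tz_t^T$ is nonsingular and $\sigma^2>0$. The dependence condition holds, for instance, for stable vector autoregressions whose i.i.d. innovations have all moments. The innovations may be skewed or take only finitely many values, and the regression errors may be heteroskedastic.

Part 1 of Assumption 2.1 holds with $M(Y_t)=C(1+\|Y_t\|^2)$. Parts 2 and 4 hold by the definition of $\theta_0$ and the stated conditions. Part 3 follows from Hölder's inequality, since $\xi_t$ and $M(Y_t)$ are polynomials in $Y_t$. Part 5 follows from Chebyshev's inequality applied to the averages of $z_tz_t^T$ and $z_ty_t$.

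The Bartlett, Parzen and quadratic spectral windows are Lipschitz, and each is the Fourier transform of a probability density. For any $b>0$, the kernel $k_0((r-r')/b)$ is therefore strictly positive definite and has infinite rank. Centering changes the rank by at most two, so Assumption 2.2 holds. Theorem 3.1 thus gives level error $O(n^{-1})$ for the usual two-sided fixed-$b$ test of a regression coefficient with each of these windows.

The restriction $x\ge x_0$ is needed because discrete data are allowed. For the mean of an even number of independent fair signs, $P(T=0)$ has order $n^{-1/2}$, whereas $F(0)=0$. This atom does not affect the order of the error at any fixed significance level.

**5. Asymptotic expansion of $V$.** It remains to prove (2.5) and (2.6). Write

$$\bar\xi=\frac1n\sum_t\xi_t,\qquad Z=\sqrt n\,\bar\xi,\qquad Z'=n^{-1/2}\sum_t\xi_t\otimes e_n(t/n).$$

The pair $(Z,Z')$ is $S$ with $\xi_t$ in place of $X_t$. By (2.3), the moment bound for $S$ and Assumption 2.1, the following statements hold together with probability $1-O(n^{-1})$:

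$$\|S\|\le m,\qquad\|(Z,Z')-S\|\le n^{-2},\qquad\frac1n\sum_tM(Y_t)\le C,$$

and $\hat\theta$ solves the estimating equation within a prescribed small ball about $\theta_0$. We work on this event.

Choose the ball so small that the average Jacobian of $g$ is within $1/(2\|J^{-1}\|)$ of $-J$ throughout it. The estimating equation then gives

$$\hat u=\hat\theta-\theta_0=O(mn^{-1/2}).$$

For a multi-index $\alpha$, write $\partial^\alpha g(Y_t;\theta_0)=\mu_\alpha+\xi_{t,\alpha}$, where $\mu_\alpha$ is the mean. Taylor's theorem gives

$$g(Y_t;\hat\theta)=\sum_{|\alpha|\le3}(\mu_\alpha+\xi_{t,\alpha})\frac{\hat u^\alpha}{\alpha!}+O\{M(Y_t)m^4n^{-2}\}.\tag{5.1}$$

By the implicit function theorem, the equation

$$\sum_{|\alpha|\le3}(\mu_\alpha+y_\alpha)\frac{u^\alpha}{\alpha!}=0$$

has a smooth solution $u(y)$ near $y=0$, with $u(0)=0$ and linear part $J^{-1}y_0$. Let $J(y)$ be minus the Jacobian in $u$ of the left-hand side at this solution, so that $J(0)=J$. Average (5.1) over $t$, and expand the derivative of $g$ in the same way. This gives

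$$\hat u=u(\bar\xi)+O(m^4n^{-2}),\qquad\hat J=J(\bar\xi)+O(m^3n^{-3/2}).\tag{5.2}$$

Define a smooth function $a(y)\in\mathbb R^q$ by

$$a(y)^T\xi=\Big[J(y)^{-1}\sum_{|\alpha|\le3}\xi_\alpha\frac{u(y)^\alpha}{\alpha!}\Big]_1 .$$

Since $\sum_t\hat v_t=0$, we have

$$\hat\sigma=\Big\|n^{-1/2}\sum_t\hat v_t\,e_n(t/n)\Big\| .$$

Since $\sum_te_n(t/n)=0$, the terms of (5.1) containing $\mu_\alpha$ make no contribution to this sum. The remainder in (5.1) contributes $O(m^4n^{-3/2})$. Together with (5.2), this yields

$$\hat\sigma=\|a(\bar\xi)^TZ'\|+O(m^4n^{-3/2}),$$

and hence

$$\sigma^2V=x^{-2}n\,[u(Z/\sqrt n)]_1^2-\|a(Z/\sqrt n)^TZ'\|^2+O(m^Cn^{-3/2}).\tag{5.3}$$

Expand $u$ to third order and $a$ to second order about zero, and collect the terms of orders $1$, $n^{-1/2}$ and $n^{-1}$ in (5.3). The coefficient of $n^{-j/2}$ is homogeneous of degree $j+2$ in $(Z,Z')$. It is a linear combination, with bounded coefficients, of products of coordinates of $Z$ and inner products of the $q$ components of $Z'$. Dividing it by $\sigma^2$ defines $V^{(j)}$, whose multilinear form has bounded norm.

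The Taylor remainder is $O(m^Cn^{-3/2})$, and so is the effect of replacing $(Z,Z')$ by $S$. Both are $o(n^{-1})$, which proves (2.5). Finally, the linear part of $[u(y)]_1$ is $a(0)^Ty$, and $\sigma^{-1}a(0)^TX_t=\zeta_t$. Therefore

$$V^{(0)}(S)=x^{-2}\Big(n^{-1/2}\sum_t\zeta_t\Big)^2-\Big\|n^{-1/2}\sum_t\zeta_te_n(t/n)\Big\|^2,$$

which is (2.6).

The large-frequency estimates in Lemma 3.3 play the role that a conditional Cramér condition plays in the standard expansions for dependent sums [7], and that Cramér's condition plays in the usual theory of the bootstrap [10]. This is why the expansion above can be used for discrete series and for resampled data alike.
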